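\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\title[Embedding graph metrics into bounded treewidth]{Approximation algorithms for embedding graph metrics into graphs of bounded treewidth and graphs excluding a planar minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\ge 1$, we give a factor $12k+5$ algorithm for approximating the optimal multiplicative distortion of embedding an $n$-vertex graph metric into a weighted graph of treewidth at most $k$. It runs in time $n^{k+O(1)}$, and the graph it returns has treewidth at most $k$. The case $k=2$ is the series-parallel problem of Chepoi, Dragan, Newman, Rabinovich, and Vax\`es. We then give, for every planar graph $F$ of minimum degree at least two, a polynomial time factor $O(\log n)$ algorithm for embedding graph metrics into $F$-minor free graphs. Metric (fat) minors are known not to certify large distortion in this generality. We replace them by a cops and robber game in which the radius of the ball guarded by a cop depends on its seniority.
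\end{abstract}

\maketitle

\section{Introduction}

\subsection{Avant-propos}

Given a finite metric and a class of simple host spaces, one would like to compute an embedding whose distortion is close to the best possible for this particular metric. When the input is the metric of an unweighted graph and the hosts are trees, constant factor algorithms were found in \cite{BIS,BDHSZ} and, with factor 6, by Chepoi, Dragan, Newman, Rabinovich, and Vax\`es \cite{CDNRV}. The last paper also treats outerplanar hosts, and it suggests a method for other minor closed classes: either construct a good embedding, or exhibit a forbidden minor whose parts are far from each other. It ends by asking for constant factor algorithms for $K_{2,r}$-minor free hosts and for $K_4$-minor free hosts, that is, hosts of treewidth at most 2.

These obstacles are now called \emph{fat minors}, and the hope that there are no others became a conjecture of Georgakopoulos and Papasoglu \cite{GP}. Albrechtsen, Distel, and Georgakopoulos \cite{ADG1} proved the conjecture for $K_{2,r}$ and derived the first of the two requested algorithms. Albrechtsen, Jacobs, Knappe, and Wollan \cite{AJKW} proved it for $K_4$. Their theorem is structural, but its proof is a construction and may well yield a constant factor for $K_4$ too. In general, however, the method fails. The conjecture is false \cite{DHIM}, already for the octahedron $K_{2,2,2}$ \cite{ADG2}. Moreover, Albrechtsen and Davies \cite{AD} constructed graphs that exclude a fixed grid as a fat minor and are arbitrarily far from all graphs of any given treewidth. So, for large $k$, fat minors cannot approximate the distortion of embedding into treewidth $k$ within any factor.

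The graphs that are close to bounded treewidth are nevertheless well understood. Nguyen, Scott, and Seymour \cite{NSS} and Hickingbotham \cite{Hi} characterized them by tree decompositions whose bags are covered by few small balls. Distel \cite{Di} showed that a graph quasi-isometric to a graph of treewidth $k$ has a partition into parts of bounded diameter whose quotient has treewidth at most $k$. These are existence theorems. A decomposition with few balls per bag can be computed as a hypertree decomposition of the hypergraph of balls, but this roughly triples the number of balls \cite{GLS,AGG}, and one ends in a larger class of hosts. The algorithms of \cite{NR} and \cite{CFLSS} solve different problems, in which the host is a given graph or a subdivision of a given graph. To our knowledge, no constant factor algorithm was known for hosts of treewidth $k$ for any $k\ge3$, and no algorithm with a nontrivial ratio was known for hosts excluding an arbitrary planar minor.

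\subsection{Our results}

Our main result (Theorem \ref{thm:tw}) is a constant factor algorithm for hosts of treewidth at most $k$, for every $k$. If the optimal distortion is $\lambda^*$, the algorithm finds in time $n^{k+O(1)}$ an embedding into a graph of treewidth at most $k$ with distortion at most
$$(8k+4)\lambda^*+4k+1.$$
For $K_4$-minor free hosts, this bound is $20\lambda^*+9$. The algorithm also computes partitions as in Distel's theorem without being given the quasi-isometry.

Our second result (Theorem \ref{thm:planar}) covers every minor closed class of bounded treewidth that is closed under adding leaves. This includes the $F$-minor free graphs for every planar $F$ of minimum degree at least two, such as the octahedron and the grids. For each such class we obtain a polynomial time factor $O(\log n)$ algorithm whose output lies in the class itself. We do not know whether a constant factor is possible in this generality.

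Both algorithms solve a game. It is a variant of the cops and robber game for treewidth \cite{ST} and of the robber and marshals game \cite{GLS}, and it is solved by dynamic programming over separators, as in \cite{ACP}. Each cop guards a ball, so the game has polynomially many positions. The difficulty is that a ball covers more than the corresponding vertex of an optimal host does. The excess can prevent us from lifting a cop when the optimal strategy lifts it, and we have no spare cops. We overcome this by giving larger balls to older cops. A pigeonhole argument then shows that \emph{some} cop can be lifted, although not necessarily the one lifted by the optimal strategy (Lemma \ref{lem:removal}). Priority by age is also used, in a different way, in the construction of \cite{NSS}.

\subsection{Preliminaries}

Throughout, $G=(V,E)$ is a finite connected unweighted graph with $n\ge2$ vertices, $d_G$ is its metric, and $B(s,r)=\{v: d_G(s,v)\le r\}$. A \emph{$\lambda$-embedding} of $G$ into a weighted graph $G'$ is a map $\varphi: V\to V(G')$ such that
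$$d_G(u,v)\le d_{G'}(\varphi(u),\varphi(v))\le\lambda\, d_G(u,v)\qquad\mbox{for all } u,v\in V.$$
The graph $G'$ may have additional (Steiner) vertices. For a class $\cC$ of graphs, $\lambda^*(G,\cC)$ is the infimum of all $\lambda$ such that $G$ has a $\lambda$-embedding into a member of $\cC$ with some edge lengths. We write $\cT_k$ for the class of graphs of treewidth at most $k$. For $k\ge1$, it is closed under subdividing edges and adding leaves. For a set $A$ of vertices of a graph, $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$.

Theorem \ref{thm:tw} uses no external results. For Theorem \ref{thm:planar} we need the following.

\begin{itemize}
\item[(F1)] A minor closed class has finitely many minimal forbidden minors \cite{RS20}. If it excludes a planar graph, then it has bounded treewidth \cite{RS5}.
\item[(F2)] A weighted graph with $n$ terminals has a minor with $O(n^4)$ vertices which contains the terminals and, with suitable edge lengths, has the same distances between them \cite{KNZ}.
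\item[(F3)] A graph with $m\ge2$ vertices and treewidth at most $k$ has a rooted tree decomposition of width at most $3k+2$ and height $O(\log m)$ \cite{Bo}.
\item[(F4)] Fix $r$ and $p$, and consider graphs with two edge relations and at most $p$ named vertices. The \emph{type} of such a graph is the set of monadic second order sentences of quantifier rank at most $r$ that it satisfies. There are finitely many types. The type after forgetting a name is determined by the type before. If two graphs share only vertices named in both, then the type of their union is determined by their types and by the correspondence between the names \cite{Co,CE}.
\end{itemize}

\section{Preliminary results}

\subsection{Embeddings and representations}

As in \cite{CDNRV}, we bound distortion by looking at edges only.

\begin{lemma}\label{lem:edges}
Let $G'$ be a weighted graph, and let $\varphi:V\to V(G')$ and $\psi:V(G')\to V$ satisfy $\psi(\varphi(v))=v$ for all $v$. Suppose that every edge $xy$ of $G'$ has length at least $d_G(\psi(x),\psi(y))$, and that $d_{G'}(\varphi(u),\varphi(v))\le\lambda$ for every edge $uv$ of $G$. Then $\varphi$ is a $\lambda$-embedding.
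\end{lemma}

\begin{proof}
Sum the first inequality along a shortest path of $G'$ and the second along a shortest path of $G$.
\end{proof}

Let $\delta\ge1$ be an integer. A \emph{$\delta$-representation} of $G$ in an unweighted graph $H$ is a family $(R_v)_{v\in V}$ of nonempty connected subgraphs of $H$, called \emph{regions}, whose union is $H$ and such that
\begin{itemize}
\item[(R1)] if $uv\in E$, then $R_u$ and $R_v$ share a vertex;
\item[(R2)] if $R_u$ and $R_v$ share a vertex, then $d_G(u,v)\le\delta$.
\end{itemize}
This is a form of the graph-decompositions used in \cite{AJKW}; compare also the region intersection graphs of \cite{Lee}. For $S\subseteq V$, let $R(S)$ be the set of vertices of the regions $R_v$, $v\in S$. By (R1), if $S$ is connected in $G$, then $R(S)$ is connected in $H$. For a vertex $x$ of $H$, let $X_x=\{v\in V: x\in R_v\}$. This set is nonempty, and by (R2) its diameter in $G$ is at most $\delta$. If $x$ and $x'$ are adjacent, then $X_x\cap X_{x'}\neq\emptyset$, because the edge $xx'$ lies in a region.

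\begin{lemma}\label{lem:rep}
Suppose that $G$ has a $\lambda$-embedding $\varphi$ into $G'$. Then
\begin{itemize}
\item[(a)] $G$ has a $\lfloor\lambda\rfloor$-representation in a subgraph of a subdivision of $G'$;
\item[(b)] $G$ has a $\lfloor2\lambda\rfloor$-representation in a minor of $G'$ with $O(n^4)$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For every edge $uv$ of $G$, choose a shortest path between $\varphi(u)$ and $\varphi(v)$, and subdivide $G'$ so that its midpoint is a vertex. Let $R_v$ be the union of the half-paths starting at $\varphi(v)$, and let $H$ be the union of all $R_v$. Then (R1) holds. Every vertex of $R_v$ is within distance $\lambda/2$ of $\varphi(v)$. Hence, if $R_u$ meets $R_v$, then $d_G(u,v)\le d_{G'}(\varphi(u),\varphi(v))\le\lambda$.

(b) First apply (F2) with the terminals $\varphi(V)$. Then argue as in (a), using whole paths in place of half-paths.
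\end{proof}

The power $G^\delta$ is the graph on $V$ in which distinct vertices are adjacent if their distance in $G$ is at most $\delta$.

\begin{lemma}\label{lem:power}
If $(R_v)$ is a $\delta$-representation of $G$ in $H$, then the subgraphs $R^+_v=\bigcup_{u\in B(v,\delta)}R_u$ form a $3$-representation of $G^\delta$ in $H$.
\end{lemma}

\begin{proof}
Each $R^+_v$ is connected because balls are connected. If $d_G(u,v)\le\delta$, then $R_u$ lies in both $R_u^+$ and $R^+_v$. If $R^+_u$ meets $R^+_v$, then $d_G(u,v)\le3\delta$.
\end{proof}

\subsection{Gradual tree decompositions}

A rooted tree decomposition $(T,\beta)$ of a graph $H$ is \emph{gradual} if the bag of the root is empty and every other bag contains at most one vertex that is not in the bag of its father. Any rooted decomposition of width $k$ and height $h$ can be turned into a gradual one of width $k$ and height at most $(k+1)(h+1)$: add an empty root, and subdivide each edge of $T$ so that the new vertices of the lower bag enter one at a time.

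For a node $a$ of $T$, let $U_a$ be the set of vertices that occur in the bag of some descendant of $a$ but not in $\beta_a$. Thus $U_a=V(H)$ at the root and $U_a=\emptyset$ at the leaves. For a son $b$ of $a$, let $A_b=U_b\cup(\beta_b\setminus\beta_a)$. By the definition of a tree decomposition, the sets $A_b$ partition $U_a$, and
\begin{equation}\label{eq:sep}
N(A_b)\subseteq\beta_a\cap\beta_b,\qquad N(U_a)\subseteq\beta_a .
\end{equation}
In particular, a connected subset of $U_a$ lies in a single set $A_b$.

\section{Approximation algorithm for embedding graph metrics into graphs of treewidth $k$}

\subsection{A game with growing balls}

Fix integers $k,\delta\ge1$, and set
$$\rho_i=\delta+(k+1-i)(2\delta+1)\quad(1\le i\le k+1),\qquad \rho=\rho_1=(2k+1)\delta+k.$$
Let $\sigma=(s_1,\dots,s_q)$ be a sequence of $q\le k+1$ distinct vertices, called \emph{cops}. The \emph{ball of} $s_i$ is $B(s_i,\rho_i)$, and $B(\sigma)$ is the union of the balls of all cops. A \emph{position} of the \emph{$(k,\delta)$-game} on $G$ is a pair $(\sigma,D)$, where the \emph{territory} $D$ is the vertex set of a connected component of $G-B(\sigma)$. The initial position is $(\emptyset,V)$. A \emph{move} replaces $\sigma$ by a sequence $\sigma'$ in one of two ways.

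\begin{itemize}
\item \emph{Placement.} If $q\le k$, we may append any vertex $s\in D$ to $\sigma$.
\item \emph{Removal.} We may delete a cop $s_j$ from $\sigma$, provided that every $v\in D$ with $d_G(s_j,v)\le\rho_j+1$ belongs to $B(\sigma')$.
\end{itemize}
When $s_j$ is removed, the cops $s_i$ with $i>j$ are \emph{promoted}: they move one step forward in the sequence, so their radii grow by $2\delta+1$. No radius ever decreases. A move \emph{captures} the set $W=D\cap B(\sigma')$. Its \emph{successors} are the pairs $(\sigma',D')$, where $D'$ is a connected component of $G[D\setminus W]$. The following property is immediate from the rules.
\begin{itemize}
\item[(P)] If $v\in D$ has a neighbor in the ball of a cop $s$, then every move that removes or promotes $s$ captures $v$.
\end{itemize}

Successors are again positions. Indeed, a vertex of $N(D')$ lies either in $W$ or in the ball of a cop of $\sigma$. By (P), this cop was not removed, so in both cases the vertex belongs to $B(\sigma')$.

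A placement captures the new cop, and a removal shortens $\sigma$. Hence $(|D|,|\sigma|)$ decreases lexicographically in every move. We can therefore define a position to be \emph{winning} if it has a move all of whose successors, if any, are winning. The cops \emph{win} if the initial position is winning. In this case they have a \emph{strategy}: a rooted tree of moves, whose root is a move from the initial position, and in which the sons of a move $t$ consist of one move from each successor of $t$.

For a move $t$ of a strategy, we denote by $D_t$ the territory before the move, by $\sigma_t$ the sequence after the move, and by $W_t$ the captured set. We write $t'\preceq t$ if $t'$ lies on the path from the root to $t$. The \emph{depth} of the strategy is the largest number of moves on such a path. The sets $W_t$ partition $V$, and so a vertex is placed as a cop at most once in the whole strategy. In particular, a strategy has depth at most $2n$ and at most $n$ leaves.

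\begin{lemma}\label{lem:clique}
In any strategy, the moves that capture vertices of a given clique $Z$ of $G$ form a chain $t_1\prec\dots\prec t_p$. Moreover, $Z\subseteq D_{t_1}$ and $p\le k+2$.
\end{lemma}

\begin{proof}
The vertices of $Z$ that are not yet captured always lie in a single territory. This proves everything but the bound on $p$. For $i<p$, let $c_i$ be a cop whose ball, after the move $t_i$, contains a vertex of $Z\cap W_{t_i}$. Then $c_i$ was placed or promoted by $t_i$. By (P), a later move that removes or promotes $c_i$ captures all the remaining vertices of $Z$, so no such move occurs between $t_i$ and $t_p$. Hence $c_1,\dots,c_{p-1}$ are distinct and are all present just before $t_p$. Thus $p-1\le k+1$.
\end{proof}

\subsection{From strategies to embeddings}

Fix a strategy. For each $v\in W_t$, choose a cop $\pi(v)$ of $\sigma_t$ whose ball contains $v$. If $t$ is a placement, this is necessarily the new cop, so $\pi(s)=s$ for every cop $s$. Let $Q$ be the graph whose vertices are the cops and whose edges are the pairs $\pi(u)\pi(v)$ with $uv\in E$ and $\pi(u)\ne\pi(v)$. In other words, $Q$ is the quotient of $G$ by the partition into the sets $\pi^{-1}(s)$.

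\begin{proposition}\label{prop:sound}
For every $v\in V$ we have $d_G(v,\pi(v))\le\rho$. For every edge $uv$ of $G$, the cops $\pi(u)$ and $\pi(v)$ belong to a common sequence $\sigma_t$. The graph $Q$ has treewidth at most $k$.
\end{proposition}

\begin{proof}
The first assertion is clear. Let $uv\in E$ with $u\in W_t$ and $v\in W_{t'}$. By Lemma \ref{lem:clique}, we may assume that $t\preceq t'$. If $\pi(u)$ belongs to $\sigma_{t'}$, we are done. Otherwise, $\pi(u)$ is removed by a move $t''$ with $t\prec t''\preceq t'$. Just before this move, the ball of $\pi(u)$ contains $u$ and the territory contains $v$. By (P), $t''$ captures $v$, whence $t''=t'$. So $t'$ is a removal, and both $\pi(u)$ and $\pi(v)$ belong to the sequence of the father of $t'$.

The moves whose sequence contains a given cop form a subtree of the strategy. Therefore the sequences $\sigma_t$ are the bags of a tree decomposition of $Q$ of width at most $k$.
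\end{proof}

Let $G'$ be the following weighted graph on $V$. It contains $Q$, with all edges of length $2\rho+1$. Every vertex $v$ that is not a cop is a leaf, joined to $\pi(v)$ by an edge of length $\rho$. We call $G'$ the \emph{host of the strategy}.

\begin{corollary}\label{cor:host}
The graph $G'$ belongs to $\cT_k$, and the identity is a $(4\rho+1)$-embedding of $G$ into $G'$.
\end{corollary}

\begin{proof}
Every edge of $G'$ is at least as long as the distance in $G$ between its ends. The ends of an edge of $G$ are at distance at most $\rho+(2\rho+1)+\rho$ in $G'$. Apply Lemma \ref{lem:edges}.
\end{proof}

\subsection{From representations to strategies}

We now show that the cops win whenever $G$ has a $\delta$-representation $(R_v)$ in a graph $H$ of treewidth at most $k$. The next lemma explains the choice of the radii.

\begin{lemma}\label{lem:removal}
Let $(\sigma,D)$ be a position with $\sigma=(s_1,\dots,s_q)$. Let $A\subseteq V(H)$ be such that $R(D)\subseteq A$, $|N(A)|<q$, and each region $R_{s_i}$ has a vertex outside $A$. Then some cop can be removed.
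\end{lemma}

\begin{proof}
For $z\in N(A)$, put $f_i(z)=\rho_i-d_G(s_i,X_z)$. We say that $z$ \emph{pins} the index $j$ if
$$f_i(z)\le f_j(z)+\delta\ \mbox{ for all } i<j\qquad\mbox{and}\qquad f_i(z)\le f_j(z)-\delta-1\ \mbox{ for all } i>j.$$
A vertex $z$ cannot pin two indices $i<j$, since this would give $f_i(z)\le f_j(z)+\delta\le f_i(z)-1$. As $|N(A)|<q$, some index $j$ is pinned by no vertex. We assert that $s_j$ can be removed.

Let $v\in D$ with $d_G(s_j,v)\le\rho_j+1$, and let $P$ be a shortest path of $G$ from $s_j$ to $v$. The set $R(P)$ is connected and has vertices both inside and outside $A$, so it contains some $z\in N(A)$. Thus $P$ has a vertex $u\in X_z$, and
$$d_G(u,v)=d_G(s_j,v)-d_G(s_j,u)\le f_j(z)+1.$$
The set $X_z$ has diameter at most $\delta$. Hence, for every $i$,
\begin{equation}\label{eq:slack}
d_G(s_i,v)\le d_G(s_i,X_z)+\delta+d_G(u,v)\le\rho_i-f_i(z)+f_j(z)+\delta+1.
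\end{equation}
Since $z$ does not pin $j$, one of two cases occurs. If $f_i(z)\ge f_j(z)+\delta+1$ for some $i<j$, then \eqref{eq:slack} gives $d_G(s_i,v)\le\rho_i$. If $f_i(z)\ge f_j(z)-\delta$ for some $i>j$, then \eqref{eq:slack} gives $d_G(s_i,v)\le\rho_i+2\delta+1=\rho_{i-1}$. In both cases, $v$ lies in the ball that $s_i$ has after $s_j$ is deleted.
\end{proof}

\begin{proposition}\label{prop:complete}
Let $(R_v)$ be a $\delta$-representation of $G$ in $H$, and let $(T,\beta)$ be a gradual tree decomposition of $H$ of width at most $k$ and height $h$. Then the cops have a strategy of depth at most $2h$ in the $(k,\delta)$-game on $G$. Moreover, one can assign a vertex $z(s)\in R_s$ to every cop $s$, and a node $a$ of $T$ to every position $(\sigma,D)$ of the strategy, so that
\begin{itemize}
\item[(i)] $R(D)\subseteq U_a$;
\item[(ii)] $z(s)\notin U_a$ for every cop $s$ placed on the way to this position, even if $s$ has since been removed.
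\end{itemize}
\end{proposition}

\begin{proof}
The initial position and the root of $T$ satisfy (i) and (ii). Suppose that $(\sigma,D)$ and $a$ satisfy them. The set $R(D)$ is nonempty and connected, so $a$ has a son $b$ with $R(D)\subseteq A_b$. If $R(D)\subseteq U_b$, we replace $a$ by $b$ without making a move. This preserves (ii), because $U_b\subseteq U_a$. Otherwise, $\beta_b\setminus\beta_a$ consists of a single vertex $z$, and $z\in R(D)$. We distinguish two cases.

\emph{Case 1: $|\sigma|=k+1$.} By \eqref{eq:sep}, $|N(A_b)|\le|\beta_b|-1\le k$. By (ii), the region of every cop has a vertex outside $A_b$. So Lemma \ref{lem:removal} applies with $A=A_b$, and we remove a cop. Each successor has $k$ cops and satisfies (i) and (ii) with the same node $a$.

\emph{Case 2: $|\sigma|\le k$.} Place a cop at a vertex $s\in D\cap X_z$, and set $z(s)=z$. The radius of $s$ is at least $\delta$, so the move captures $D\cap X_z$. Therefore each successor $(\sigma',D')$ satisfies $R(D')\subseteq A_b\setminus\{z\}=U_b$. Since $z\notin U_b$, conditions (i) and (ii) hold with the node $b$.

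Along any play we descend in $T$, and we make at most two moves before passing from a node to one of its sons. No position can satisfy (i) with a leaf of $T$. Hence every play ends after at most $2h$ moves.
\end{proof}

\subsection{The algorithm}\

\begin{center}
\fbox{\parbox{13cm}{\small
\textbf{Algorithm} \textsc{Approximation by Treewidth $k$ Metric}\\
\textbf{Input:} A connected graph $G=(V,E)$ and an integer $k\ge1$\\
\textbf{Output:} A weighted graph $G'$ on $V$ of treewidth at most $k$\\[1mm]
\begin{tabular}{r@{\ }p{11.7cm}}
1. & \textbf{For} $\delta=1,2,\dots,n$ \textbf{do}\\
2. & \quad List the positions of the $(k,\delta)$-game by increasing $(|D|,|\sigma|)$.\\
3. & \quad In this order, mark a position if one of its moves has only marked successors.\\
4. & \quad \textbf{If} the initial position is marked, \textbf{then return} the host of a strategy.
\end{tabular}}}
\end{center}

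\begin{theorem}\label{thm:tw}
Let $\lambda^*=\lambda^*(G,\cT_k)$. The algorithm runs in time $n^{k+O(1)}$ and returns a weighted graph $G'$ on $V$ of treewidth at most $k$ such that
$$d_G(u,v)\le d_{G'}(u,v)\le\big((8k+4)\lambda^*+4k+1\big)\,d_G(u,v)\qquad\mbox{for all }u,v\in V.$$
In particular, it is a factor $12k+5$ approximation algorithm for the optimal distortion of embedding a graph metric into a graph of treewidth at most $k$.
\end{theorem}

\begin{proof}
For each $\delta$ there are $O(n^{k+2})$ positions. Each has at most $n$ moves, and a move is examined in polynomial time. For $\delta=n$, a single placement wins, so the algorithm does return a graph.

The graph $G$ has a $\lambda$-embedding into a member of $\cT_k$ for some $\lambda<\lfloor\lambda^*\rfloor+1$. By Lemma \ref{lem:rep}(a), it has a $\lfloor\lambda^*\rfloor$-representation in a member of $\cT_k$. By Proposition \ref{prop:complete}, the algorithm stops with $\delta\le\lambda^*$. By Corollary \ref{cor:host}, the distortion of its output is at most $4\rho+1=(8k+4)\delta+4k+1$. Finally, $\lambda^*\ge1$.
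\end{proof}

Note that $G'$ has no Steiner points, whereas $\lambda^*$ allows them. The same argument also provides obstacles to take the place of fat minors. If the cops lose, then the unmarked positions form a set that contains the initial position and in which every move from a member has a successor in the set. Any such set certifies that $\lambda^*\ge\delta+1$.

\begin{corollary}
A graph $G$ can be embedded in polynomial time into a $K_4$-minor free graph with distortion at most $20\lambda^*+9$, where $\lambda^*$ is the optimal distortion of such an embedding.
\end{corollary}

Next, we obtain an algorithmic version of the theorem of Distel \cite{Di}.

\begin{corollary}
Let $M\ge1$ and $A\ge0$. Suppose that there exist a graph $H\in\cT_k$ and a map $\varphi:V\to V(H)$ with $M^{-1}d_G(u,v)-A\le d_H(\varphi(u),\varphi(v))\le Md_G(u,v)+A$ for all $u,v\in V$. Given only $G$ and $k$, one can compute in time $n^{k+O(1)}$ a partition of $V$ whose quotient has treewidth at most $k$ and each of whose parts lies in a ball of radius $(2k+1)M(M+2A)+k$.
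\end{corollary}

\begin{proof}
Define the regions as in Lemma \ref{lem:rep}(a). If $R_u$ meets $R_v$, then $d_H(\varphi(u),\varphi(v))\le M+A$, and so $d_G(u,v)\le M(M+2A)$. By Proposition \ref{prop:complete}, the algorithm stops with $\delta\le M(M+2A)$. Now apply Proposition \ref{prop:sound}.
\end{proof}

Finally, the dependence on $\lambda^*$ can be moved into an additive term.

\begin{corollary}
Let $\lambda^*=\lambda^*(G,\cT_k)$. In time $n^{k+O(1)}$, one can compute a weighted graph $G'\in\cT_k$ on $V$ with $d_G\le d_{G'}\le(14k+7)\,d_G+(28k+13)\lambda^*$.
\end{corollary}

\begin{proof}
Find the least $\delta$ for which the cops win the $(k,3)$-game on $G^\delta$. By Lemmas \ref{lem:rep}(a) and \ref{lem:power} and Proposition \ref{prop:complete}, $\delta\le\lambda^*$. Here $\rho=7k+3$. Take the host of a strategy and multiply all its lengths by $\delta$. Then $d_{G'}\ge\delta\, d_{G^\delta}\ge d_G$. A path of $G^\delta$ projects to a walk in $Q$ that is no longer, whence $d_{G'}\le2\rho\delta+(2\rho+1)\delta\lceil d_G/\delta\rceil\le(2\rho+1)d_G+(4\rho+1)\delta$.
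\end{proof}

\section{Approximation algorithm for embedding graph metrics into graphs excluding a planar minor}

In this section, $\cC$ is a fixed minor closed class that contains $K_1$, is closed under adding leaves, and is contained in $\cT_k$ for some $k$. By (F1), the $F$-minor free graphs form such a class whenever $F$ is planar and has minimum degree at least two. Constants hidden in $O(\cdot)$ may depend on $\cC$.

The quotient $Q$ of the previous section need not belong to $\cC$, even if $G$ has a good embedding into $\cC$. We therefore let the algorithm build a second graph while it plays the game, and test that this graph is in $\cC$. We will show that a minor of an optimal host is among the graphs that can be built. Set
$$w=3k+2,\qquad\rho=7w+3,\qquad\mu=(2\rho+1)(w+2)^2.$$
For a given $\delta$, we play the $(w,3)$-game on $\Gamma=G^\delta$; its largest radius is $\rho$. Note that the ball of radius $r$ in $\Gamma$ is the ball of radius $\delta r$ in $G$.

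\subsection{States and realizations}

Fix integers $\delta,L\ge1$. A \emph{state} is a quadruple $(\sigma,D,K,f)$ in which
\begin{itemize}
\item $(\sigma,D)$ is a position of the $(w,3)$-game on $\Gamma$;
\item $K\subseteq V\setminus D$ and $|K|\le2w+2$;
\item $f$ maps every cop $s$ of $\sigma$ to a vertex $f(s)\in K$ with $d_\Gamma(s,f(s))\le L$.
\end{itemize}
The \emph{initial state} is $(\emptyset,V,\emptyset,\emptyset)$. A \emph{realization} of a state is a graph $J$ with $K\subseteq V(J)\subseteq K\cup D$, with black and red edges (a pair may carry both colors), that can be obtained by the following recursive procedure.

\begin{enumerate}
\item Choose a move from $(\sigma,D)$, with resulting sequence $\sigma'$. If it is a removal, let $K'=K$ and let $f'$ be the restriction of $f$ to $\sigma'$. If it is a placement of $s$, choose $K'=K$ or $K'=K\cup\{s\}$, and extend $f$ to $f'$ by choosing $f'(s)\in K'$ with $d_\Gamma(s,f'(s))\le L$.
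\item Form a graph $J_0$ on $K'$. Its black edges are any pairs at distance at most $2L$ in $\Gamma$ that we wish to choose. Its red edges are all the pairs $f'(s)f'(s')$, where $s,s'$ are cops of $\sigma'$ with $d_\Gamma(s,s')\le2\rho+1$ and $f'(s)\neq f'(s')$.
\item For each successor $(\sigma',D')$, choose $K''\subseteq K'$ such that $(\sigma',D',K'',f')$ is a state, and choose a realization of this state. Let $J$ be the union of $J_0$ and these realizations.
\end{enumerate}

The \emph{black graph} of $J$ consists of all its vertices and its black edges. A realization of the initial state is \emph{good} if its black graph belongs to $\cC$ and the ends of every red edge are joined by a black path with at most $\mu$ edges.

\begin{lemma}\label{lem:good}
A good realization yields an embedding of $G$ into a member of $\cC$ with distortion at most $2\delta\big((\mu+1)L+\rho\big)$.
\end{lemma}

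\begin{proof}
The chosen moves form a strategy on $\Gamma$, and every cop $s$ receives an image $f(s)$ when it is placed. Let $\pi$ be the map of Proposition \ref{prop:sound} for this strategy. Give every edge of the black graph the length $2L\delta$. For each $v\in V$, attach a new leaf $\varphi(v)$ to $f(\pi(v))$ by an edge of length $(L+\rho)\delta$. The resulting graph belongs to $\cC$.

Let $\psi$ send $\varphi(v)$ to $v$ and each vertex of the black graph to itself. Since $d_\Gamma(v,f(\pi(v)))\le\rho+L$, the first condition of Lemma \ref{lem:edges} holds. Let $uv$ be an edge of $G$, hence of $\Gamma$. By Proposition \ref{prop:sound}, the cops $\pi(u)$ and $\pi(v)$ belong to a common sequence, and $d_\Gamma(\pi(u),\pi(v))\le2\rho+1$. So their images under $f$ are equal or joined by a red edge. The distance between $\varphi(u)$ and $\varphi(v)$ is therefore at most $2(L+\rho)\delta+2\mu L\delta$.
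\end{proof}

\begin{lemma}\label{lem:dp}
In polynomial time, one can find a good realization or decide that there is none.
\end{lemma}

\begin{proof}
By (F1), being good is expressed by a fixed monadic second order sentence. Let $r$ be its quantifier rank, and use the types of (F4) with at most $2w+3$ names. In a realization of $(\sigma,D,K,f)$, we name the vertices of $K$ according to a fixed order on $V$. There are $n^{O(w)}$ states. For each of them, in increasing order of $(|D|,|\sigma|)$, we compute the set of types of its realizations, together with one realization of each type.

Steps (1) and (2) involve $O(n)$ choices. Fix them, and start from $J_0$ with the vertices of $K'$ named. Process the successors one at a time, maintaining the set of types of all partial unions. A realization for the successor $(\sigma',D')$ has its vertices in $K''\cup D'$, so it meets the partial union only in $K''$, whose vertices are named in both graphs. By (F4), the new set of types is determined by the old one and by the sets already computed for the boundedly many choices of $K''$. At the end, we forget the name in $K'\setminus K$, if there is one. Whether a realization of the initial state is good depends only on its type.
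\end{proof}

\subsection{The algorithm}\

\begin{center}
\fbox{\parbox{13cm}{\small
\textbf{Algorithm} \textsc{Approximation by $\cC$-Metric}\\
\textbf{Input:} A connected graph $G=(V,E)$\\
\textbf{Output:} An embedding of $G$ into a weighted member of $\cC$\\[1mm]
\begin{tabular}{r@{\ }p{11.7cm}}
1. & \textbf{For} all $\delta,L\in\{1,\dots,n\}$ \textbf{do}\\
2. & \quad Search for a good realization as in Lemma \ref{lem:dp}.\\
3. & \quad \textbf{If} there is one, \textbf{then} record the embedding of Lemma \ref{lem:good}.\\
4. & \textbf{Return} a recorded embedding of least distortion.
\end{tabular}}}
\end{center}

\subsection{Correctness of the algorithm}

\begin{theorem}\label{thm:planar}
The algorithm runs in polynomial time and returns an embedding of $G$ into a member of $\cC$ with distortion $O(\lambda^*(G,\cC)\log n)$. In particular, for every planar graph $F$ of minimum degree at least two, there is a polynomial time factor $O(\log n)$ approximation algorithm for the optimal distortion of embedding a graph metric into an $F$-minor free graph.
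\end{theorem}

The class $\cC$ contains the stars, so $\lambda^*(G,\cC)$ is finite. The theorem thus follows from Lemmas \ref{lem:good} and \ref{lem:dp} and the next proposition, applied with $\lambda=2\lambda^*(G,\cC)$.

\begin{proposition}\label{prop:exists}
If $G$ has a $\lambda$-embedding into a member of $\cC$, then a good realization exists for some $\delta,L\in\{1,\dots,n\}$ with $\delta\le2\lambda$ and $L=O(\log n)$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:exists}}

Let $\delta=\min\{\lfloor2\lambda\rfloor,n\}$. By Lemma \ref{lem:rep}(b), $G$ has a $\delta$-representation $(R_v)$ in a graph $H\in\cC$ with $O(n^4)$ vertices. By (F3), $H$ has a gradual tree decomposition $(T,\beta)$ of width at most $w$ and height $O(\log n)$. Apply Proposition \ref{prop:complete} to the $3$-representation $(R^+_v)$ of $\Gamma$ given by Lemma \ref{lem:power}. We obtain a strategy of depth $\ell=O(\log n)$ in the $(w,3)$-game on $\Gamma$, with vertices $z(s)\in R_s^+$. Below, $R(\cdot)$ and $X_x$ refer to the original regions $R_v$. Thus every $X_x$ is a clique of $\Gamma$.

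We contract $H$ along the strategy, letting earlier branch sets absorb later vertices. (Growing branch sets along a cop strategy is also the idea behind the buffered cop decompositions of \cite{CCLMST}.) For a vertex $x$ of $H$, let $t(x)$ be the first move that captures a vertex of $X_x$. By Lemma \ref{lem:clique}, this move is well defined, and
\begin{equation}\label{eq:time}
X_x\subseteq D_{t(x)},\qquad\mbox{and}\qquad t(x)\preceq t\ \mbox{ whenever } x\in R(W_t).
\end{equation}
A \emph{piece} of the move $t$ is a connected component of the subgraph of $H$ induced by $\{x: t(x)=t\}$. If a piece of $t$ has a neighbor $x'$ with $t(x')\prec t$, then we choose one such neighbor and \emph{attach} the piece to the piece containing $x'$. Otherwise, the piece is a \emph{seed}. A \emph{cell} is the union of a seed and all pieces attached to it, directly or indirectly. The cells are connected and partition $V(H)$.

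\begin{lemma}\label{lem:seed}
If a move $t$ has a seed $Y$, then $t$ is the placement of a cop $s$, and $Y$ contains all vertices of $R^+_s$. In particular, a move has at most one seed.
\end{lemma}

\begin{proof}
Let $S$ be the set of all $v\in W_t$ such that $R_v$ meets $Y$. It is nonempty by the definition of $t(x)$. Let $v\in S$. The region $R_v$ is connected, and all its vertices $x$ satisfy $t(x)\preceq t$ by \eqref{eq:time}. Since $Y$ is a piece of $t$ with no neighbor in a piece of an earlier move, $R_v$ lies in $Y$.

Now let $u$ be a neighbor of $v$ in $G$ that lies in the ball of a cop of $\sigma_t$. By (R1), $u\in X_x$ for some $x\in R_v$. As $t(x)=t$, \eqref{eq:time} gives $u\in D_t$. Hence $u\in W_t$ and $u\in S$. The balls of the cops are connected in $G$, and $S$ meets one of them. So $S$ contains the whole ball of some cop $s$, and in particular $B(s,\delta)$. Thus $Y$ contains all vertices of $R^+_s$. Finally, $s\in D_t$, which is possible only if $s$ is placed by $t$.
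\end{proof}

We call the cop $s$ of Lemma \ref{lem:seed} the \emph{anchor} of the cell containing $Y$, and we say that this cell is \emph{born} at $t$. Let $H'$ be the graph obtained from $H$ by contracting every cell to one vertex, which we identify with its anchor. Then $H'\in\cC$. Set
$$\Delta=(w+1)(2\rho+2),\qquad L=\min\{\ell\Delta,n\}.$$

\begin{lemma}\label{lem:radius}
If $R_v$ meets the cell with anchor $s$, then $d_\Gamma(v,s)\le L$. Consequently, adjacent vertices of $H'$ are at distance at most $2L$ in $\Gamma$.
\end{lemma}

\begin{proof}
For a piece $Y$ of a move $t$, let $X(Y)=\bigcup_{x\in Y}X_x$. For every $x\in Y$, the clique $X_x$ meets $W_t$, so it lies within distance $\rho+1$ in $\Gamma$ of some cop $c_x$ of $\sigma_t$. If $x,x'\in Y$ are adjacent, then $X_x$ meets $X_{x'}$, and therefore $d_\Gamma(c_x,c_{x'})\le2\rho+2$. Since $Y$ is connected and $\sigma_t$ has at most $w+1$ cops, any two of the cops $c_x$ are at distance at most $w(2\rho+2)$. Hence $X(Y)$ has diameter at most $\Delta$ in $\Gamma$.

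If $Y$ is attached to $Y'$, then $X(Y)$ meets $X(Y')$, and $Y'$ is a piece of an earlier move. So every piece of a cell is linked to the seed $Y_0$ by a chain of at most $\ell$ pieces, and the anchor belongs to $X(Y_0)$. This gives $d_\Gamma(v,s)\le\ell\Delta$, and trivially $d_\Gamma(v,s)\le n$. For the second assertion, an edge of $H$ between two cells lies in a region $R_v$, and $v$ is within distance $L$ of both anchors.
\end{proof}

For a move $t$, let $M_t$ be the set of cells that meet $R(D_t)$ and are born at a move $t'\prec t$.

\begin{lemma}\label{lem:live}
We have $|M_t|\le w+1$. Every cell that meets $R(W_t)$ belongs to $M_t$ or is born at $t$.
\end{lemma}

\begin{proof}
Let $a$ be the node that Proposition \ref{prop:complete} assigns to the position from which $t$ is made. By (i), $R(D_t)\subseteq U_a$. By Lemma \ref{lem:seed}, a cell of $M_t$ with anchor $s$ contains $z(s)$, and by (ii), $z(s)\notin U_a$. This cell is connected and has vertices inside and outside $U_a$, so it meets $\beta_a$ by \eqref{eq:sep}. Since cells are disjoint, $|M_t|\le|\beta_a|\le w+1$.

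If $x\in R(W_t)$, then the cell of $x$ is born at a move $t'\preceq t(x)\preceq t$. As $W_t\subseteq D_t$, the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:hops}
Let $d_\Gamma(u,v)\le2\rho+1$. Any cell meeting $R_u$ and any cell meeting $R_v$ are at distance at most $\mu$ in $H'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clique}, a clique $Z$ of $\Gamma$ is covered by at most $w+2$ of the sets $W_t$. By Lemma \ref{lem:live}, $R(Z)$ therefore meets at most $(w+2)^2$ cells. A shortest path $P$ of $G$ from $u$ to $v$ has length at most $(2\rho+1)\delta$, so it is covered by $2\rho+1$ cliques of $\Gamma$. Hence the connected set $R(P)$ meets at most $\mu$ cells, and these induce a connected subgraph of $H'$.
\end{proof}

It remains to build the realization. For every cop $s$, let $f(s)$ be a cell that meets $R_s$. By Lemma \ref{lem:radius}, $d_\Gamma(s,f(s))\le L$. If $s$ is placed by the move $t$, then $s\in W_t$, so by Lemma \ref{lem:live} the cell $f(s)$ belongs to $M_t$ or is born at $t$.

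For a move $t$ made from the position $(\sigma,D_t)$, let $K_t=M_t\cup f(\sigma)$. This set has at most $2w+2$ elements. They are anchors of cells born before $t$, so they have already been captured and lie outside $D_t$. Thus $(\sigma,D_t,K_t,f|_\sigma)$ is a state, and for the root of the strategy it is the initial state. From this state we make the following choices.

\begin{enumerate}
\item We make the move $t$. We let $K'_t$ consist of $K_t$ and the cell born at $t$, if there is one. A new cop $s$ receives the image $f(s)$, which belongs to $K'_t$.
\item As black edges, we take all edges of $H'$ with both ends in $K'_t$. This is allowed by Lemma \ref{lem:radius}.
\item For each son $t'$ of $t$, we take $K''=K_{t'}$. We have $K_{t'}\subseteq K'_t$, because $f(\sigma_t)\subseteq K'_t$ and because $D_{t'}\subseteq D_t$ implies that every cell of $M_{t'}$ belongs to $M_t$ or is born at $t$.
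\end{enumerate}

This defines a realization of the initial state. Its black graph is a subgraph of $H'$ and contains all the vertices of $H'$. It also contains all the edges. Indeed, an edge of $H$ between two cells lies in a region $R_v$ with $v\in W_t$ for some $t$, and then both cells belong to $K'_t$ by Lemma \ref{lem:live}. So the black graph is $H'$, which belongs to $\cC$. By Lemma \ref{lem:hops}, the ends of every red edge are at distance at most $\mu$ in $H'$. Therefore the realization is good, which proves Proposition \ref{prop:exists} and Theorem \ref{thm:planar}. \qed

\section{Final remarks}

The factor $\log n$ in Theorem \ref{thm:planar} has a single source, namely Lemma \ref{lem:radius}, where a cell may grow at every level of the strategy. For treewidth this loss does not occur, since the output of Theorem \ref{thm:tw} need not be a minor of an optimal host. The main question we leave open is whether every class covered by Theorem \ref{thm:planar} admits a constant factor algorithm.

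Two further questions seem natural. First, can a factor depending only on $k$ be achieved for $\cT_k$ in time $g(k)\,n^{O(1)}$ for some function $g$? Second, what is the complexity of the problem for minor closed classes of unbounded treewidth, such as the $K_t$-minor free graphs with $t\ge6$? Our methods do not apply to these classes, because both algorithms rely on separators with a bounded number of vertices in the host.

\end{document}
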